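\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\rm E}}
\newcommand{\Pb}{{\rm P}}
\newcommand{\eps}{\epsilon}

\title{Diffusion and arrest of individual aftershock sequences in the ETAS model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helmstetter and Sornette mapped the mean seismicity of the epidemic-type aftershock sequence (ETAS) model onto a continuous-time random walk (CTRW). For a bare Omori law $\sim 1/t^{1+\theta}$ and jumps $\sim 1/r^{1+\mu}$, they found that the mean critical aftershock zone grows as $t^H$ with $H=\theta/\nu$, where $\nu=\min(\mu,2)$. We determine the size of the zone in a single sequence. The answer holds, up to uniform constants, for every mainshock, every branching ratio $n\le 1$ and every distribution of productivities, including those of infinite variance. For $n=1$ we give a necessary and sufficient condition for a single sequence to follow the CTRW at long times. Beyond this range we derive an explicit propagator, with an error bound in total variation. With the Gutenberg-Richter exponent $b$, a productivity exponent $\alpha<b$ and $\gamma=\min(2,b/\alpha)$, a large critical sequence first diffuses with $H=\theta/\nu$ and then stops expanding while it is still very active. Its Omori exponent changes from $1-\theta$ to $1+\gamma\theta$, and its activity condenses into bursts. The rare sequences that are active still later have $H=(1-1/\gamma)\,\theta/\nu$, at most half of the CTRW value.
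\end{abstract}

\maketitle

\section{Introduction}

Statistical models of triggered seismicity rest on three empirical regularities.
\begin{itemize}
\item LAW 1: The fraction of earthquakes with magnitude above $m$ falls as $10^{-bm}$, with $b\approx1$ \cite{GR}.
\item LAW 2: The rate of aftershocks falls with time as $1/t^p$, with $p$ scattered around $1$ \cite{Utsu}.
\item LAW 3: The number of events triggered by an earthquake grows as $10^{\alpha m}$, with estimates such as $\alpha\approx0.8$ \cite{H03}.
\end{itemize}
The expansion of the aftershock zone with time, called aftershock diffusion, is far less regular. It is seen in some sequences and is weak or absent in others \cite{Tajima,HOS}.

The ETAS model \cite{KK,Ogata} combines the three laws in a branching process. Helmstetter and Sornette \cite{HS} showed that its mean rate obeys the Master equation of a CTRW. At the critical branching ratio $n=1$ they obtained $p=1-\theta$ and a radius $R\sim t^{\theta/\nu}$, and for $n<1$ they found that diffusion ends at a time $t^*\propto(1-n)^{-1/\theta}$. These are properties of an average over many sequences, as the authors pointed out. Their preliminary simulations gave smaller diffusion exponents for $\alpha>b/2$, where the productivity has infinite variance, and they left this case open. Helmstetter, Ouillon and Sornette \cite{HOS} named the same issue as a caveat in comparing the theory with Californian sequences, which are observed one at a time.

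Much has since been learned about the fluctuations in number and in time. Saichev, Helmstetter and Sornette \cite{SHS} found the distributions of the total number of events and of generations. Saichev and Sornette \cite{SS} obtained the distribution of durations by a quasistatic approximation (see also \cite{S26}). Critical processes with long-lived particles were studied earlier by Vatutin \cite{Vat}. Scaling limits of temporal Hawkes processes with long memory are known \cite{JR,Zit}, and Talarczyk \cite{Tal} treated productivities of infinite variance with a constant background.

The closest spatial results that we know are those of Gao, Wang and Zhu \cite{GWZ}. They consider Hawkes processes without magnitudes, with jumps of finite variance, started from a Poisson field of past events. A dense field gives the fractional diffusion equation, and a threshold density gives a superprocess. Below the threshold, the rescaled activity tends to zero and its mean is carried by rare large clusters. This does not tell where the aftershocks of an ordinary sequence are once the mean has ceased to describe them.

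Here we answer this question. We observe one sequence in the window $(t,2t]$ and introduce a single scale $G$, defined in (\ref{G}) below. We prove three results.
\begin{itemize}
\item RESULT 1: The aftershocks in the window are of order $G$ generations away from the mainshock, and their median distance from it is of order $G^{1/\nu}$. The bounds (\ref{res1}) and (\ref{radius}) are uniform in the time, the mainshock and the distribution of productivities.
\item RESULT 2: When $G$ is small compared with its critical CTRW value, the position of an aftershock has the explicit law (\ref{prop}).
\item RESULT 3: Under condition (\ref{sa}), a single sequence follows the CTRW propagator of Ref.~\cite{HS}. For $n=1$ and long times, this condition is also necessary.
\end{itemize}
The consequences for the critical ETAS model are collected in Table \ref{tab}.

\section{The ETAS model}

\subsection{Definitions}

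A mainshock at time $0$ and at the origin has a Poisson number of daughters with mean $\rho>0$. Each aftershock receives an independent productivity $\kappa\ge0$ and has a Poisson number of daughters with mean $\kappa$. Our only assumption on the law of $\kappa$ is
\be
0<n\equiv\E\kappa\le1~,
\ee
so that the sequence is finite with probability one. The standard choice is
\be
\kappa=K\,10^{\alpha(m-m_0)}~,\qquad \rho=K\,10^{\alpha(M-m_0)}~,\qquad K=n(1-\alpha/b)~,
\label{std}
\ee
where $0<\alpha<b$, $M$ is the magnitude of the mainshock and $m\ge m_0$ follows LAW 1.

Each daughter is separated from her mother by a delay $\xi$ and by a jump in ${\mathbb R}^d$. Delays and jumps are independent of each other and of everything else. The delay has the density
\be
\Psi(s)=\frac{\theta c^\theta}{(s+c)^{1+\theta}}~,\qquad s>0~,\qquad 0<\theta<1~,
\ee
and the jump has a density $\Phi$ with Fourier transform $\hat\Phi(\vec k)$. We write $T_j=\xi_1+\dots+\xi_j$ for a sum of $j$ delays and $\vec S_j$ for a sum of $j$ jumps. To convert generations into distances, we assume that
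\be
\E\exp\big({\rm i}\,\vec k\cdot\vec S_j/j^{1/\nu}\big)\to\exp\big(-(\sigma k)^\nu\big)\qquad(j\to\infty)~,
\label{stable}
\ee
with $\sigma>0$ and $k=|\vec k|$. For the isotropic power law jumps of Ref.~\cite{HS}, this is the generalized central limit theorem with $\nu=\min(\mu,2)$. For $\mu=2$, $j^{1/2}$ has to be replaced by $[j\ln(1+j)]^{1/2}$, here and in the radii below.

\subsection{Observation of a single sequence}

We fix a window $I=(t,2t]$ with $t\ge c$. Let $B$ be the set of aftershocks that occur in $I$, and let $N=|B|$. We denote by $\Pb_*$ and $\E_*$ the probability and expectation conditioned on $N>0$. The radius $R$ is a median of the $N$ distances to the mainshock.

We also draw one event uniformly from $B$, and call $g$ its generation and $\vec X$ its position. The daughters of the mainshock form generation $1$. Every active sequence has the same weight in the law of $\vec X$, whereas the mean rate weights each sequence by its own $N$.

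\subsection{The effective branching ratio}

Define
\be
\eps=\int_I\Psi(s)\,ds~,\qquad F(x)=1-\E e^{-x\kappa}~,\qquad \psi(x)=x-F(x)~,\qquad h(x)=\eps x+(1-\eps)\psi(x)~.
\ee
If each daughter has some property independently with probability $x$, then $F(x)$ is the probability that at least one of them has it. The function $h$ is increasing, with $h(0)=0$ and $h(1)>\eps$. We define $\omega_*\in(0,1)$, $\omega_0$ and $G$ by
\be
h(\omega_*)=\eps~,\qquad \omega_0=\min(1/\rho,\omega_*)~,\qquad
G=\frac1{h'(\omega_0)}=\frac{1}{1-(1-\eps)\,\E[\kappa e^{-\omega_0\kappa}]}~.
\label{G}
\ee
Thus $1\le G\le1/\eps$. The quantity $\E[\kappa e^{-\omega_0\kappa}]$ is a branching ratio from which the productivities much larger than $1/\omega_0$ have been removed. We also write $G_\omega=1/h'(\omega)$ for any $\omega>0$.

\subsection{Elementary bounds}

From now on, $C$ denotes a positive constant that depends only on $\theta$ and may change from line to line. The notation $x\asymp y$ means $y/C\le x\le Cy$.

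Let $f$ be $\psi$ or $h$. Since $F'(x)=\E[\kappa e^{-x\kappa}]$, the derivative $f'$ is positive, increasing and concave on $(0,\infty)$. Hence, for $\lambda\ge1$,
\be
f'(x)\le f'(\lambda x)\le\lambda f'(x)~,\qquad \tfrac12xf'(x)\le f(x)\le xf'(x)~,\qquad \lambda f(x)\le f(\lambda x)\le\lambda^2f(x)~.
\label{conc}
\ee
Moreover $F'\le n$ and $F'(1)\le1/e$, so that
\be
\psi'(x)\ge1-n~,\qquad \psi'(x)\ge\tfrac12\min(x,1)~.
\label{psilow}
\ee

The ratio $\Pb(\xi>2t)/\Pb(\xi>t)$ lies between $2^{-\theta}$ and $(2/3)^\theta$. Therefore $\eps\asymp(c/t)^\theta$, $\eps<\Pb(\xi>2t)$ and $\eps<1/2$. From $\Pb(\xi>s)\le(c/s)^\theta$ we get $\E\min(1,4\xi/t)\le C\eps$. It follows that
\be
\Pb(T_j>t/4)\le\E\min(1,4T_j/t)\le Cj\eps~,\qquad \Pb(T_j\le2t)\le(1-\eps)^j~.
\label{walk}
\ee

\section{Mapping of a single sequence on a CTRW with killing}

\subsection{The Master equation for marked events}

We give each aftershock an independent label, uniform in $[0,1]$. The event of $B$ with the smallest label is then a uniform sample of $B$. At level $z$, we call an event {\it marked} if its label is at most $z$.

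The {\it family} of an event consists of this event and all its descendants. A {\it branch} of an event is the family of one of its daughters. For a class $U$ of events, specified by their ancestral delays and jumps, let $p_z(U)$ be the probability that a given branch of the mainshock contains a marked event of $U$. These branches form a Poisson collection, so that
\be
\E(1-z)^{|U|}=e^{-\rho\,p_z(U)}~.
\label{pgf}
\ee

Consider an aftershock at time $s$. Let $u_z(s)$ be the probability that its family contains a marked event in $I$, and let $w_z(s)$ be the same probability for one of its branches. Then $p_z(B)=w_z(0)$, both functions vanish for $s>2t$, and
\be
w_z(s)=\E\,u_z(s+\xi)~,\qquad 1-u_z(s)=\big[1-z1_I(s)\big]\big[1-F(w_z(s))\big]~.
\label{master}
\ee
This is the usual equation for the generating function of the cascade.

\subsection{Exact law of the sampled aftershock \label{exact}}

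We combine the identity $1/N=\int_0^1(1-z)^{N-1}dz$ with a decomposition along the ancestral line. This device is familiar from sampling problems for branching processes \cite{HJR}. We use the Mecke formula \cite{LP}: the expectation of a sum over a Poisson collection of mean size $\kappa$ equals $\kappa$ times the expectation for one independent element added to the collection.

Let $D\subset I\times{\mathbb R}^d$. Let $zQ_z(j,D)$ be the probability that a branch of the mainshock contains exactly one marked event of $B$, and that this event is of generation $j$ and lies in $D$. An intermediate ancestor at time $s$ must be unmarked if $s\in I$, and its other branches must contain no marked event of $B$. By the Mecke formula, it contributes the factor $[1-z1_I(s)]\,\E[\kappa e^{-\kappa w_z(s)}]$. The last event is marked and has no marked descendant in $B$. Thus
\be
Q_z(j,D)=\E\Big[1_D(T_j,\vec S_j)\,\big[1-F(w_z(T_j))\big]\prod_{i=1}^{j-1}\big[1-z1_I(T_i)\big]F'(w_z(T_i))\Big]~.
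\label{Q}
\ee
Let $N(j,D)$ count the events of generation $j$ in $D$. The same argument at the mainshock gives $\E[N(j,D)\,z(1-z)^{N-1}]=\rho e^{-\rho w_z(0)}zQ_z(j,D)$. Dividing by $z$ and integrating, we obtain
\be
\E\Big[\frac{N(j,D)}{N}\,;\,N>0\Big]=\int_0^1dz\;\rho\,e^{-\rho w_z(0)}\,Q_z(j,D)~.
\label{map}
\ee

A single sequence is therefore described by a mixture of CTRWs with a time-dependent killing. At $z=0$ we recover the mean number of events in $D$,
\be
\bar N(D)=\rho\sum_{j\ge1}Q_0(j,D)=\rho\sum_{j\ge1}n^{j-1}\,\Pb\big((T_j,\vec S_j)\in D\big)~,
\label{mean}
\ee
which is the dressed propagator of Ref.~\cite{HS}. As a mean, it is exact even when $\kappa$ has infinite variance.

\subsection{Two union bounds}

Take a stopping time $\tau$ for the sequence of delays, and stop each line of descent of a branch at generation $\tau$. The mean number of stopped events in the first $L$ generations is $\sum_{j\le L}n^{j-1}\Pb(\tau=j)\le\Pb(\tau\le L)$. Each of them starts an ordinary family. The probability that one of these families has a property of probability $a$ is thus at most $a\,\Pb(\tau\le L)$. We call this the {\it first-ancestor bound}.

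Let $a_s=a_s(z)$ be the probability that the family of an aftershock contains a marked event at most a time $s$ after this aftershock. Stopping when the elapsed time first exceeds $t/2$ gives $a_t\le2a_{t/2}$. Stopping at the first event later than $t$ gives the first inequality in
\be
u_z(s),\ w_z(s)\le a_t\quad\text{for all }s~,\qquad u_z(s)\ge a_{t/2}\ge a_t/2\quad\text{for }t<s\le3t/2~.
\label{ua}
\ee

The second bound passes from marked events to the sampled event. Let $U_0$ and $U'$ be subclasses of $U$, with $p_1(U_0)>0$. The function $p_z(U_0)$ is continuous and strictly increasing in $z$. Define $z_j$ by
\be
p_{z_j}(U_0)=\min\big(j/\rho,\ p_1(U_0)\big)~,\qquad j=0,1,2,\dots
\label{levels}
\ee
Suppose that the smallest label of $U$ belongs to an event of $U'$ and lies in $(z_{j-1},z_j]$. Then no branch of the mainshock has an event of $U_0$ marked at level $z_{j-1}$, which has probability $e^{1-j}$. In addition, some branch without such an event has an event of $U'$ marked at level $z_j$. The two conditions concern disjoint types of branches and are therefore independent. Hence
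\be
\Pb(\text{the smallest label of $U$ is in $U'$})\le\rho\sum_{j\ge1}e^{1-j}\,p_{z_j}(U')~.
\label{sum}
\ee

\section{General solution for an arbitrary productivity law}

\subsection{Number of generations \label{gen}}

{\it Step 1: a lower bound on $w_z(0)$.} Let $z>0$. Since $\Psi$ decreases, (\ref{master}) and (\ref{ua}) give, for $0\le s\le t$,
\be
w_z(s)\ge\eta+\E\big[F(w_z(s+\xi))\,;\,s+\xi\le t\big]~,\qquad \eta=\eps a_t/4~.
\label{sub}
\ee
Put $\omega=w_z(0)$ and $q=\psi(\omega)/\omega$. By concavity, $F(x)\ge(1-q)x$ on $[0,\omega]$. Let
$$
v_l(s)=\eta\sum_{j=0}^l(1-q)^j\,\Pb(T_j\le t-s)~.
$$
We have $w_z\ge v_0$ on $[0,t]$. If $w_z\ge v_l$ there, then $v_l(s)\le v_l(0)\le\omega$, so that $F(w_z)\ge(1-q)v_l$, and (\ref{sub}) gives $w_z\ge v_{l+1}$. Thus $\omega\ge v_l(0)$ for all $l$. By (\ref{walk}), the $j$th term of the sum at $s=0$ is at least $1-j(q+C\eps)$. Keeping the terms for which this bound is at least $1/2$ gives $\omega\ge\eta/[4(q+C\eps)]$, and hence
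\be
\eps\,a_t(z)\le C\,h(w_z(0))~.
\label{step1}
\ee

{\it Step 2: few generations.} We write $U_{\le L}$ and $U_{>L}$ for the events of $U$ of generation at most $L$ and above $L$. Let $z$ and $\omega>0$ be any numbers such that
\be
\eps\,a_t(z)\le C\,h(\omega)~,\quad\text{and hence}\quad \eps\,a_t(z)\le C\omega/G_\omega~.
\label{hyp}
\ee
Stopping at the first event later than $t$ and using (\ref{walk}), we get
\be
p_z(B_{\le L})\le a_t\,\Pb(T_{\lfloor L\rfloor}>t)\le C\,\omega L/G_\omega~.
\label{few}
\ee

{\it Step 3: many generations.} We keep assumption (\ref{hyp}) and fix an integer $l\ge1$. Let $f_i(s)$ be the probability that a branch of an event at time $s$ contains a marked event in $I$ among its generations $i+1,\dots,i+l$. Then
$$
f_0(s)\le a_t\,\Pb(s+T_l>t)~,\qquad f_{i+1}(s)=\E F(f_i(s+\xi))\le(1-\eps)\,\E F(f_i(s+\tilde\xi))~.
$$
Here $\tilde\xi$ is a delay conditioned to be at most $2t$, and we used that longer delays contribute nothing. Since $\tilde\xi$ is stochastically smaller than $\xi$,
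$$
\E f_0(\tilde\xi_1+\dots+\tilde\xi_l)\le a_t\,\Pb(T_{2l}>t)\le C\omega\lambda~,\qquad\lambda=l/G_\omega~.
$$
We apply Jensen's inequality $l$ times to the increasing concave function $(1-\eps)F(x)=x-h(x)$. This gives $f_l(0)\le x_l$, where $x_0=C\omega\lambda$ and $x_{i+1}=x_i-h(x_i)$. By (\ref{conc}), the positive numbers $y_i=x_i/\omega$ obey
\be
y_0=C\lambda~,\qquad y_i-y_{i+1}\ge\frac{y_i\min(1,y_i)}{4G_\omega}~.
\label{rec}
\ee
This holds with $2$ in place of $4$, but we shall need the weaker form again.

The function $V(y)=\ln y-1/y$ is concave, with $V'(y)\ge1/[y\min(1,y)]$ and $V(y)\ge-2/y$. Each step of (\ref{rec}) therefore lowers $V$ by at least $1/(4G_\omega)$, and
$$
-2/y_l\le\ln(C\lambda)-\lambda/4~.
$$
For $\lambda$ above a constant, this gives $y_l\le16/\lambda$. For smaller $\lambda$ we use $y_l\le y_0$. In both cases $y_l\le C/\lambda$. Summing over $l=L,2L,4L,\dots$, we obtain for every integer $L\ge1$
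\be
p_z(B_{>L})\le C\,\omega\,G_\omega/L~.
\label{many}
\ee

{\it Step 4: probability of activity.} Take $z=1$, so that $a_t=1$. By (\ref{step1}) and (\ref{conc}), $w_1(0)\ge\omega_*/C$. Condition (\ref{hyp}) holds with $\omega=\omega_*$, so (\ref{few}) and (\ref{many}) with $L=\lceil G_{\omega_*}\rceil$ give $w_1(0)\le C\omega_*$. Thus
\be
\Pb(N>0)=1-e^{-\rho w_1(0)}\asymp\min(1,\rho\omega_*)=\rho\,\omega_0~.
\label{active}
\ee

{\it Step 5: the sampled event.} We use (\ref{sum}) with $U=U_0=B$. By Step 4, $w_{z_j}(0)\le Cj\omega_0$. By (\ref{step1}) and (\ref{conc}), condition (\ref{hyp}) then holds for $z=z_j$ and $\omega=j\omega_0$, and $G/j\le G_\omega\le G$. Hence
$$
p_{z_j}(B_{\le L})\le Cj^2\omega_0L/G~,\qquad p_{z_j}(B_{>L})\le Cj\,\omega_0G/L~.
$$
Summing over $j$ and dividing by (\ref{active}), we obtain the first part of RESULT 1. {\it For all $t\ge c$, all $\rho>0$ and every productivity law with $n\le1$,}
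\be
\Pb_*(g\le G/x)\le\frac Cx~,\qquad \Pb_*(g>xG)\le\frac Cx\qquad(x\ge1)~,
\label{res1}
\ee
{\it where $C$ depends only on $\theta$.} Section \ref{shape} shows that neither power of $x$ can be improved.

\subsection{Radius of the aftershock zone}

The jumps are independent of the genealogy, the times and the labels. Given $g=j$, the position $\vec X$ is therefore distributed as $\vec S_j$. By (\ref{stable}), and because $\Phi$ is a density, the variables $|\vec S_j|/j^{1/\nu}$, $j\ge1$, form a tight family in $(0,\infty)$. By (\ref{res1}), so do the variables $|\vec X|/G^{1/\nu}$.

By the definition of a median, $\Pb_*(R>r)\le2\Pb_*(|\vec X|>r)$ and $\Pb_*(R<r)\le2\Pb_*(|\vec X|<r)$. This gives the second part of RESULT 1:
\be
\Pb_*\big(G^{1/\nu}/x\le R/\sigma\le x\,G^{1/\nu}\big)\to1\qquad(x\to\infty)~,
\label{radius}
\ee
{\it uniformly in $t\ge c$, in $\rho$ and in the productivity law.}

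\subsection{The propagator of a single sequence for $\eps G\ll1$ \label{explicit}}

When $\eps G$ is small, a line of $G$ ordinary delays ends well before $t$. We show that the window is then reached through one long delay. Let $A$ be the set of events whose line of descent contains a delay that itself belongs to $I$. We first solve the problem exactly for $A$, and then compare $A$ with $B$.

{\it Exact solution for $A$.} Each delay belongs to $I$ independently with probability $\eps$. The set $A$ is thus the set of mutants in a Galton-Watson tree with neutral mutations, as studied by Bertoin \cite{Bertoin} and by Blancas and Rivero \cite{BR}. Let $a=a_\infty(z)$ be the probability that a family contains a marked event, and let $\omega=p_z(A)$. Conditioning on the first event gives $\omega=\eps a+(1-\eps)F(\omega)$ and $1-a=(1-z)[1-F(a)]$, that is,
\be
h(\omega)=\eps a~,\qquad z=\frac{\psi(a)}{1-F(a)}~.
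\label{toy}
\ee
As $z$ increases from $0$ to $1$, $\omega$ increases from $0$ to $\omega_*$. We introduce two branching ratios, both functions of $\omega$ through $a=h(\omega)/\eps$:
\be
n_1=(1-\eps)F'(\omega)=1-h'(\omega)~,\qquad n_2=(1-z)F'(a)=\frac{(1-a)F'(a)}{1-F(a)}~.
\label{n12}
\ee

Consider the event of $A$ with the smallest label. Let $g_1\ge1$ be the generation at which its line enters $A$, and let $g_2\ge0$ be the number of further generations. We repeat the argument of Section \ref{exact}. Each intermediate ancestor outside $A$ contributes $n_1$, the long delay contributes $\eps$, and each ancestor in $A$ contributes $n_2$. The joint law of the label and of $(g_1,g_2)$ is therefore
$$
\rho e^{-\rho\omega}\;n_1^{g_1-1}\,\eps\;n_2^{g_2}\,[1-F(a)]\,dz~.
$$
Differentiating (\ref{toy}) gives $(1-n_1)\,d\omega=\eps\,da$ and $(1-n_2)\,da=[1-F(a)]\,dz$. Conditioned on $A\ne\emptyset$, the law of $(\omega,g_1,g_2)$ is thus
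\be
\frac{\rho e^{-\rho\omega}\,d\omega}{1-e^{-\rho\omega_*}}\;(1-n_1)\,n_1^{g_1-1}\;(1-n_2)\,n_2^{g_2}~,\qquad0<\omega<\omega_*~.
\label{law}
\ee

{\it Comparison along one line.} We claim that
\be
\Pb\big(\text{a line of $L$ delays contains an event of }A\triangle B\big)\le C(L\eps)^2~,
\label{mis}
\ee
where $A\triangle B$ is the symmetric difference. Suppose first that no delay exceeds $t/3$. The line does not meet $A$, so it must pass time $t$. It first crosses $t/3$ at a time at most $2t/3$, and must then gain more than $t/3$. By the strong Markov property, this has probability at most $\Pb(T_L>t/3)^2\le C(L\eps)^2$.

Suppose next that $\xi_i>t/3$ for a given $i\le L$, and let $T'=T_L-\xi_i$, which is independent of $\xi_i$. If $T'\le t/3$, the line can meet $A\triangle B$ only when $\xi_i\in(t-T',t]\cup(2t-T',2t]$. This has probability at most $2T'\Psi(2t/3)\le C\eps T'/t$. If $T'>t/3$, we use $\Pb(\xi_i>t/3)\le C\eps$. The contribution of $i$ is thus at most $C\eps\,\E\min(1,4T'/t)\le CL\eps^2$. Summing over $i$ proves (\ref{mis}).

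{\it Comparison of the two sets.} Assume $\eps G\le1/2$. Define $z_j$ by (\ref{levels}) with $U_0=A$, and now take $z=z_j$ and $\omega=j\omega_0$. Since $p_z(A)\le\omega$, equation (\ref{toy}) gives $\eps a_t\le\eps a\le h(\omega)$. Hence (\ref{many}) holds.

The same bound holds for $A_{>L}$. Indeed, repeat Step 3 with the time $s$ replaced by the indicator that the mother belongs to $A$, and without conditioning the delays. Jensen's inequality leads to the iteration $x_{i+1}=x_i-\psi(x_i)$, started from $x_0=2\omega l/G_\omega\ge2l\eps a$. Since $\psi'(\omega)\ge h'(\omega)-\eps\ge1/(2G_\omega)$, inequality (\ref{rec}) still holds, and the rest of Step 3 is unchanged.

For the first $L$ generations, we stop each line at its first event in $A\triangle B$ and use (\ref{mis}) in the first-ancestor bound. Altogether,
$$
p_z(A\triangle B)\le C\,a\,(L\eps)^2+C\,\frac{\omega G_\omega}L\le C\omega\Big(\frac{\eps L^2}{G_\omega}+\frac{G_\omega}L\Big)~.
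$$
The choice $L=\lceil G_\omega(\eps G_\omega)^{-1/3}\rceil$ bounds this by $Cj\omega_0(\eps G)^{1/3}$. Then (\ref{sum}) with $U=A\cup B$ yields
\be
\E\Big[\frac{|A\triangle B|}{|A\cup B|}\,;\,A\cup B\ne\emptyset\Big]\le C\rho\,\omega_0\,(\eps G)^{1/3}~.
\label{couple}
\ee

When the smallest label of $A\cup B$ is outside $A\triangle B$, both sets are nonempty and they select the same event. Moreover, both $\Pb(A\ne\emptyset)=1-e^{-\rho\omega_*}$ and $\Pb(B\ne\emptyset)$ are of order $\rho\omega_0$. Dividing (\ref{couple}) by $\rho\omega_0$, we obtain RESULT 2. {\it Under $\Pb_*$, the law of $(g,\vec X)$ is within $C(\eps G)^{1/3}$ in total variation of the law of $(g_1+g_2,\vec S_{g_1+g_2})$ given by (\ref{law}). In particular, uniformly in $\vec k$,}
\be
\E_*e^{{\rm i}\vec k\cdot\vec X}=\int_0^{\omega_*}\frac{\rho e^{-\rho\omega}\,d\omega}{1-e^{-\rho\omega_*}}\;
\frac{(1-n_1)\hat\Phi(\vec k)}{1-n_1\hat\Phi(\vec k)}\;\frac{1-n_2}{1-n_2\hat\Phi(\vec k)}+{\cal O}\big((\eps G)^{1/3}\big)~.
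\label{prop}
\ee
The constant depends only on $\theta$, and the statement is trivial for $\eps G>1/2$. The last two factors of the integrand describe the cascades before and after the long delay.

\subsection{Self-averaging and validity of the CTRW}

Let $N(D)$ be the number of events in $D\subset I\times{\mathbb R}^d$, and let $\bar N=\E N$. Consider any limit of the parameters, at fixed $\theta$, in which
\be
\psi'(1/\rho)/\eps\to0~.
\label{sa}
\ee
By (\ref{psilow}), $\rho\eps\to\infty$ and eventually $1-n\le\eps$.

We first bound $\bar N$ from below. The time $T_j$ lies in $(t,3t/2]$ if one delay lies in $(t,5t/4]$ and the others add up to at most $t/4$. By (\ref{walk}), $n^{j-1}\Pb(T_{j-1}\le t/4)\ge1/2$ for $j-1\le1/(C\eps)$. For these $j$, the $j$th term of the following sum is at least $j\eps/8$, so that
\be
\frac{\bar N}\rho\ge\sum_{j\ge1}n^{j-1}\,\Pb(t<T_j\le3t/2)\ge\frac1{C\eps}\qquad\text{whenever }1-n\le\eps~.
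\label{visits}
\ee

Fix $\lambda>0$ and put $z=\lambda/\bar N\le C\lambda\eps/\rho$. By (\ref{ua}) and (\ref{walk}), $w_z\le a_t\le z\sum_{j\ge0}\Pb(T_j\le t)\le z/\eps$. Each of the $j$ weights in (\ref{Q}) lies in $[0,1]$. It is below its value at $z=0$ by at most $2z/\eps+\psi'(z/\eps)$. By (\ref{conc}) and (\ref{psilow}), this is at most $C_\lambda\psi'(1/\rho)$, where $C_\lambda$ also depends on $\lambda$. Since $z\sum_jQ_z(j,D)\le p_z(D)\le z\sum_jQ_0(j,D)$, we get
$$
0\le\lambda\,\frac{\bar N(D)}{\bar N}-\rho\,p_z(D)\le C_\lambda\,\rho z\,\psi'(1/\rho)\sum_{j\ge1}j(1-\eps)^j\le C_\lambda\frac{\psi'(1/\rho)}\eps~.
$$
By (\ref{pgf}), $\E(1-\lambda/\bar N)^{N(D)}=\exp[-\lambda\bar N(D)/\bar N+o(1)]$, with $\bar N\to\infty$. We apply the continuity theorem for Laplace transforms along subsequences on which $\bar N(D)/\bar N$ converges. This gives the first half of RESULT 3: {\it under (\ref{sa}), for arbitrary regions $D$ that may vary with the parameters,}
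\be
\frac{N(D)-\bar N(D)}{\bar N}\to0\quad\text{in probability.}
\label{lln}
\ee

Conversely, let $n=1$ and $t/c\to\infty$, and suppose that $N/\bar N\to1$ in probability. Since $\Pb(N=0)\ge e^{-\rho}$, we have $\rho\to\infty$, and $\bar N\to\infty$ by (\ref{visits}). With $z=1/\bar N$, equation (\ref{pgf}) gives $\rho w_z(0)\to1$. Equation (\ref{master}) implies $u_z\le z1_I+w_z-\psi(w_z)$. Iterating this inequality along the walk, we find
$$
\rho\sum_{j\ge1}\E\,\psi(w_z(T_j))\le z\bar N-\rho w_z(0)\to0~.
$$
On $(t,3t/2]$, (\ref{ua}) gives $w_z\ge u_z-z\ge w_z(0)/2-z$. This eventually exceeds $1/(4\rho)$, because $\rho z\le C\eps\to0$. By (\ref{visits}), it follows that $\rho\,\psi(1/(4\rho))/\eps\to0$, which is (\ref{sa}) by (\ref{conc}). This completes RESULT 3: {\it for $n=1$ and $t/c\to\infty$, condition (\ref{sa}) is necessary and sufficient for (\ref{lln}).}

\section{Critical regime $n=1$ with the Gutenberg-Richter law}

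\subsection{Classification of the regimes}

We now take (\ref{std}). In this section the constants may also depend on $\alpha/b$. From $\Pb(\kappa>y)=(K/y)^{b/\alpha}$ for $y\ge K$, we get as $x\to0$
\be
\psi'(x)-(1-n)=\E[\kappa(1-e^{-x\kappa})]\sim\gamma\beta\,x^{\gamma-1}~,\qquad\gamma=\min(2,b/\alpha)~.
\ee
Here $\beta=\E\kappa^2/2$ for $\alpha<b/2$ and $\beta=\gamma\,\Gamma(-\gamma)K^\gamma$ for $\alpha>b/2$. For $\alpha=b/2$, the right-hand side is $2K^2x\ln(1/x)$. RESULTS 1 to 3 cover this case, but we set it aside here to avoid logarithmic factors.

For $1/2\le n\le1$ we have $h'(x)\asymp\eps+1-n+x^{\gamma-1}$ on $(0,1]$, and therefore $\omega_*\asymp\min[\eps^{1/\gamma},\eps/(1-n)]$. When the second term is the smaller one, $1-n\ge\eps^{1-1/\gamma}$, and replacing $\omega_*$ by $\eps^{1/\gamma}$ does not change the order of $h'(\omega_0)$. Hence
\be
G\asymp\min\Big\{(t/c)^\theta,\ \frac1{1-n},\ \max\big[\rho^{\gamma-1},(t/c)^{\theta(1-1/\gamma)}\big]\Big\}~.
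\label{GGR}
\ee
The first two terms are the diffusion and the subcritical saturation of Ref.~\cite{HS}. The third has no counterpart in the mean rate.

From now on, $n=1$, $\rho\ge1$ and $t/c\to\infty$. Expression (\ref{GGR}) has two crossover times,
\be
t_1=c\,\rho^{(\gamma-1)/\theta}~,\qquad t_2=c\,\rho^{\gamma/\theta}~.
\ee
The second is the typical duration found in Ref.~\cite{SS}. We use $\omega_*\sim(\eps/\beta)^{1/\gamma}$, and $x\ll y$ means $x/y\to0$.
\begin{itemize}
\item For $t\ll t_1$, condition (\ref{sa}) holds. A single sequence has $p=1-\theta$ and $H=\theta/\nu$, even if $\alpha>b/2$.
\item For $t_1\ll t\ll t_2$, we have $\rho\omega_*\to\infty$, and the window is active with probability tending to one. Here $G\sim\rho^{\gamma-1}/(\gamma\beta)$ does not depend on $t$. By (\ref{radius}), the radii of one sequence at any two such times have a ratio of order one. Diffusion is arrested.
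\item For $t\gg t_2$, the window is active with a small probability, of order $\rho\,(c/t)^{\theta/\gamma}$. Here $G\sim\eps^{-(1-1/\gamma)}/(\gamma\beta^{1/\gamma})$, and the radius of an active sequence is of order $t^H$ with
\be
H=\frac\theta\nu\,\min\Big(\frac12,\ 1-\frac\alpha b\Big)~.
\label{H3}
\ee
This growth is an effect of selection: it compares sequences that are active at different times.
\end{itemize}
By (\ref{walk}) and (\ref{visits}), the generations up to $L$ carry a fraction at most $C(L\eps)^2$ of the mean (\ref{mean}). In the last two regimes we may choose $G\ll L\ll1/\eps$. Almost all the aftershocks of a typical active sequence then belong to generations that have a vanishing weight in the mean.

\subsection{Limiting shape of the aftershock zone \label{shape}}

Let $t\gg t_1$, so that $\eps G\to0$, and let $\rho\omega_*\to\zeta\in[0,\infty]$. Under (\ref{law}), $\omega/\omega_0$ converges in law to a variable $Y$ with density proportional to $e^{-y\min(\zeta,1)}$ on $0<y<\max(\zeta,1)$.

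For $\omega=y\omega_0$ with $y$ fixed, $(1-n_1)G\to y^{\gamma-1}$. By (\ref{toy}) and (\ref{conc}), $a/\omega_0\ge y\min(1,y)/(2\eps G)\to\infty$, and hence $(1-n_2)G\ge\psi'(a)G\to\infty$. Thus $g_2/G\to0$ in probability, and $g/G$ converges in law to $Y^{1-\gamma}$ times an independent exponential variable of mean $1$. With (\ref{stable}), we obtain
\be
\E_*\exp\Big({\rm i}\,\frac{\vec k\cdot\vec X}{\sigma G^{1/\nu}}\Big)\to\E\,\frac1{1+k^\nu\,Y^{1-\gamma}}~.
\label{limit}
\ee
The variable $Y$ is exponential in the arrested regime and uniform on $(0,1)$ for $t\gg t_2$. The shape does not depend on $\theta$.

For $\alpha<b/2$ and $t\gg t_2$, the limit (\ref{limit}) equals $1-k^\nu\ln(1+k^{-\nu})$, and $\Pb_*(g>xG)\to(1-e^{-x})/x$ for every $x>0$. Both bounds in (\ref{res1}) are then attained up to a constant.

\subsection{Omori law and bursts in the arrested regime}

Let $t_1\ll t\ll t_2$. Put $\omega=y/\rho$ in (\ref{toy}), with $y>0$ fixed. Then $a\sim\beta y^\gamma/(\rho^\gamma\eps)\to0$ and $z\sim\beta a^\gamma$. In other words, $z\sim y^{\gamma^2}/N_0$ with
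\be
N_0=\beta^{-1-\gamma}\rho^{\gamma^2}\eps^\gamma\asymp\rho^{\gamma^2}(c/t)^{\gamma\theta}\to\infty~.
\ee
By (\ref{pgf}), $\E(1-z)^{|A|}=e^{-y}$. By (\ref{couple}), $N/|A|\to1$ in probability. Therefore
\be
\E\,e^{-\lambda N/N_0}\to\exp\big(-\lambda^{1/\gamma^2}\big)~.
\ee
For $|A|$, this is a composition of two stable laws of the kind found for rare mutations \cite{Bertoin,BR}. The estimate (\ref{couple}) transfers it to the aftershocks. The typical rate $N_0/t$ follows an Omori law with
\be
p=1+\gamma\theta~,
\ee
which is steeper than the bare law, while the mean rate keeps the exponent $1-\theta$.

The set $A$ is the disjoint union of the families of the events at which lines first enter $A$. We call these families {\it bursts}. Their sizes are independent, identically distributed and independent of their number $J$. By (\ref{pgf}), (\ref{toy}) and the convexity of $h$,
$$
\E(1-a)^J=e^{-\rho\,h^{-1}(\eps a)}\le e^{-a\rho\omega_*}\qquad(0<a<1)~,
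$$
so that $J\to\infty$ in probability. The size of a burst has the generating function $\E(1-z)^{\rm size}=1-a(z)$, with $a(z)\sim(z/\beta)^{1/\gamma}$ as $z\to0$. It is thus attracted to the positive stable law of index $1/\gamma$.

For such variables, the ranked terms of a long sum, divided by the sum, converge to the Poisson-Dirichlet law with parameters $(1/\gamma,0)$, whose weights have a mean sum of squares $1-1/\gamma$ \cite{LWZ,PY}. By (\ref{couple}), the same limit holds for the shares of the bursts in $B$. Two aftershocks drawn from the window therefore belong to the same burst with a probability tending to $1-1/\gamma$, although $N\to\infty$. Since $g_2/G\to0$, the distance from a sampled aftershock to the first event of its burst is negligible compared with $R$.

\section{Extensions and new questions}

\subsection{The case $\alpha=b$ with a maximum magnitude}

RESULT 1 needs no scaling form of the productivity law. Take $\alpha=b$ and truncate the magnitudes at $m_1$, with $m_0\le M<m_1$ and with $K$ chosen so that $n\le1$. Every magnitude then contributes equally to $n$, and
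\be
\psi'(1/\rho)=1-\frac n{m_1-m_0}\int_{m_0}^{m_1}\exp\big(-10^{b(m-M)}\big)\,dm\ \ge\ (1-e^{-1})\,\frac{m_1-M}{m_1-m_0}~.
\ee
As long as $\rho\omega_*\ge1$, so that the window is active with a probability of order one, we get $G\le1.6\,(m_1-m_0)/(m_1-M)$. Even at $n=1$, the scale of the number of generations is bounded by a ratio of magnitude ranges.

\subsection{Jumps that depend on the magnitude}

The jump law $\Phi_m$ may depend on the magnitude of the mother, for instance through her rupture length. The estimates (\ref{res1}) and (\ref{couple}) do not involve the jumps and remain true. In the derivation of (\ref{law}), each ancestor carries an additional factor $\hat\Phi_m$ inside its expectation. Thus (\ref{prop}) holds with the same error if $\hat\Phi$ in the numerator is replaced by $\hat\Phi_M$, and if in the denominators
$$
n_1\hat\Phi\ \to\ (1-\eps)\,\E[\kappa e^{-\omega\kappa}\hat\Phi_m]~,\qquad n_2\hat\Phi\ \to\ (1-z)\,\E[\kappa e^{-a\kappa}\hat\Phi_m]~.
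$$

\subsection{Open cases}

At the crossover $t\asymp t_1$, we have the order of the radius and the exact representation (\ref{map}), but no closed form for the shape. This crossover is the analog of the superprocess threshold of Ref.~\cite{GWZ}. We have not treated $n>1$, $\theta\ge1$ or a coupling between delays and jumps. We do not know whether the exponent $1/3$ in (\ref{prop}) is optimal.

\section{Discussion}

The scales in (\ref{GGR}) have a simple interpretation in terms of the power laws of Ref.~\cite{SHS}. A critical cascade started by $\rho$ events typically has $\rho^\gamma$ events and $\rho^{\gamma-1}$ generations. The CTRW needs $(t/c)^\theta$ generations to reach time $t$, and a typical cascade runs out of them at $t_1$. Later aftershocks descend from long-delayed daughters of early events, so they occur in the zone that has already been covered. After $t_2$, even one such daughter requires a cascade of about $(t/c)^\theta$ events. This cascade has $(t/c)^{\theta(1-1/\gamma)}$ generations, which explains (\ref{H3}).

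For $\alpha>b/2$, the arrested value of $G$ is given by
\be
1/G\simeq\Gamma(2-b/\alpha)\;10^{-(b-\alpha)(M-m_0)}~.
\ee
With $b=1$, $\alpha=0.8$ and $M-m_0=7$, this is about $0.05$. A sequence with $n=1$ then spreads about as far as the mean field with $n=0.95$. The diffusive range shrinks as $\alpha$ approaches $b$, which is consistent with the reduced exponents in the preliminary simulations of Ref.~\cite{HS}.

In Ref.~\cite{HS}, an Omori exponent above $1$ without diffusion was read as a sign of $n<1$. We find the same two features at $n=1$, for $t_1\ll t\ll t_2$. Observed in one sequence, they do not establish that the model is subcritical. Our results are analytical, the constants $C$ have not been optimized, and we have made no comparison with simulations or catalogs. For small $\theta$ the crossovers are slow, since they are governed by $(t/c)^\theta$.

\section{Conclusion}

We have extended the correspondence between the ETAS model and the CTRW from the mean rate to the individual sequence. For every productivity law with $n\le1$, the radius of the aftershock zone is of order $G^{1/\nu}$, with $G$ given by (\ref{G}). At criticality, the exponent of Helmstetter and Sornette describes a single sequence up to a time set by the magnitude of the mainshock. The zone then stops growing, the Omori law steepens, and the epicenters follow the propagator (\ref{prop}).

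\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & mean rate \cite{HS} & $c\ll t\ll t_1$ & $t_1\ll t\ll t_2$ & $t\gg t_2$, given $N>0$\\ \hline
$\Pb(N>0)$ & -- & $\to1$ & $\to1$ & $\asymp\rho\,(c/t)^{\theta/\gamma}$\\
generations & $(t/c)^\theta$ & $(t/c)^\theta$ & $\rho^{\gamma-1}$ & $(t/c)^{\theta(1-1/\gamma)}$\\
diffusion exponent $H$ & $\theta/\nu$ & $\theta/\nu$ & $0$ & $(1-1/\gamma)\,\theta/\nu$\\
Omori exponent $p$ & $1-\theta$ & $1-\theta$ & $1+\gamma\theta$ & --\\
spatial law & (\ref{mean}) & (\ref{mean}) & (\ref{limit}), $Y$ exponential & (\ref{limit}), $Y$ uniform\\ \hline
\end{tabular}
\caption{\label{tab} The mean rate and the three regimes of a single sequence for $n=1$, with $\nu=\min(\mu,2)$ and $\gamma=\min(2,b/\alpha)$. Logarithmic factors appear for $\mu=2$ or $\alpha=b/2$.}
\end{center}
\end{table}

\begin{thebibliography}{99}
\bibitem{GR} B. Gutenberg and C. F. Richter, Bull. Seismol. Soc. Am. {\bf 34}, 185 (1944).
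\bibitem{Utsu} T. Utsu, Y. Ogata and R. S. Matsu'ura, J. Phys. Earth {\bf 43}, 1 (1995).
\bibitem{H03} A. Helmstetter, Phys. Rev. Lett. {\bf 91}, 058501 (2003).
\bibitem{Tajima} F. Tajima and H. Kanamori, Phys. Earth Planet. Inter. {\bf 40}, 77 (1985).
\bibitem{HOS} A. Helmstetter, G. Ouillon and D. Sornette, J. Geophys. Res. {\bf 108}, 2483 (2003).
\bibitem{KK} Y. Y. Kagan and L. Knopoff, J. Geophys. Res. {\bf 86}, 2853 (1981).
\bibitem{Ogata} Y. Ogata, J. Am. Stat. Assoc. {\bf 83}, 9 (1988).
\bibitem{HS} A. Helmstetter and D. Sornette, Phys. Rev. E {\bf 66}, 061104 (2002); arXiv:cond-mat/0203505.
\bibitem{SHS} A. Saichev, A. Helmstetter and D. Sornette, Pure Appl. Geophys. {\bf 162}, 1113 (2005); arXiv:cond-mat/0305007.
\bibitem{SS} A. Saichev and D. Sornette, Phys. Rev. E {\bf 70}, 046123 (2004); arXiv:physics/0404019.
\bibitem{S26} D. Sornette, {\it Critical Hawkes processes with random fertilities: stationarity in law beyond infinite mean activity}, arXiv:2605.24595 (2026).
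\bibitem{Vat} V. A. Vatutin, Teor. Veroyatnost. i Primenen. {\bf 22}, 150 (1977).
\bibitem{JR} T. Jaisson and M. Rosenbaum, Ann. Appl. Probab. {\bf 26}, 2860 (2016).
\bibitem{Zit} G. \v{Z}itkovi\'c, {\it A superprocess-based approach to rough CIR processes and Feller random measures}, arXiv:2610.05675 (2026).
\bibitem{Tal} A. Talarczyk, {\it Large time behavior of critical marked Hawkes processes with heavy tailed marks and related branching particle systems}, arXiv:2605.02420 (2026).
\bibitem{GWZ} F. Gao, Y. Wang and L. Zhu, {\it Hydrodynamic and stochastic limits of space-time Hawkes processes}, arXiv:2610.31604 (2026); see also arXiv:2611.08339 (2026).
\bibitem{HJR} S. C. Harris, S. G. G. Johnston and M. I. Roberts, Ann. Appl. Probab. {\bf 30}, 1368 (2020).
\bibitem{LP} G. Last and M. Penrose, {\it Lectures on the Poisson Process} (Cambridge University Press, 2017), Chap. 4.
\bibitem{Bertoin} J. Bertoin, Stochastic Process. Appl. {\bf 120}, 678 (2010); arXiv:0904.0581.
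\bibitem{BR} A. Blancas Ben\'{\i}tez and V. Rivero, {\it On branching process with rare neutral mutation}, arXiv:1508.01901 (2015).
\bibitem{LWZ} R. LePage, M. Woodroofe and J. Zinn, Ann. Probab. {\bf 9}, 624 (1981).
\bibitem{PY} J. Pitman and M. Yor, Ann. Probab. {\bf 25}, 855 (1997).
\end{thebibliography}

\end{document}
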